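\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Local extrema for hypercube sections at every distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ range over the hyperplanes at distance $t$ from the center of $[0,1]^d$. It is determined, for every $t$, whether the volume of $H\cap[0,1]^d$ is locally maximal, locally minimal, or neither when $H$ is orthogonal to a diagonal or a sub-diagonal of order at least $4$. At the diagonals there are exactly two transitions in every dimension $d\geq4$, as predicted by Lionel Pournin. In particular, the volume is strictly locally maximal there whenever $\frac12\sqrt{1+\sqrt{2/3}}\leq t<\sqrt d/2$, and this constant is optimal. The sub-diagonals of order $n$ are local extrema precisely when $t$ lies in one of two intervals with lengths of order $1/n$. These intervals are empty only when $n=5$.
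\end{abstract}
\maketitle

\section{Introduction}

Fix a number $t\geq0$. For a hyperplane $H$ at distance $t$ from the center of $[0,1]^d$, let $V$ be the $(d-1)$-dimensional volume of $H\cap[0,1]^d$. An \emph{order $n$ sub-diagonal} joins the centers of two opposite faces of codimension $n$, and it is a diagonal when $n=d$. When $t=0$, Keith Ball \cite{Ball} proved that $V$ is largest when $H$ is orthogonal to an order $2$ sub-diagonal. Vitali Milman asked whether the extrema of $V$ also occur at diagonals or sub-diagonals when $t$ is positive \cite{KK}. The diagonals give the maximum, for instance, when $d\geq5$ and $t>\sqrt{d-2}/2$ \cite{MSZZ,Shallow}.

This article deals with the local version of that question. Hermann K\"onig \cite{Konig} showed that the diagonals are strict local maxima of $V$ when $d\geq5$ and $t$ is within $1/\sqrt d$ of the circumradius $\sqrt d/2$. Lionel Pournin \cite{Local} widened this range to about $\sqrt d/\log d$ and obtained the same conclusion for $t$ close to $0$, for all $d\geq4$. He further showed for $4\leq d\leq7$ that, as $t$ grows, the diagonals are first local maxima, then local minima, and then local maxima again. He checked this by symbolic computation up to dimension $300$ and predicted it for all $d$. His original criterion for the sub-diagonals missed a term. This was found by Gergely Ambrus and Barnab\'as G\'argy\'an \cite{AG}, who proved that the sub-diagonals of order $3\leq n<d$ are not local extrema when $t=0$, and it was corrected in \cite{Corr}.

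The closest earlier results are those of Pournin in \cite{Deep}, where the constants
$$
\gamma^\pm=\frac12\sqrt{1\pm\sqrt{2/3}}\qquad(\gamma^-=0.21418\ldots,\ \gamma^+=0.67388\ldots)
$$
are identified. It is shown there that, for large $d$, the diagonals are strict local maxima when $t\leq\gamma^--76/d$ or $\gamma^++76/d\leq t\leq\sqrt{(\log d)/6}$, and strict local minima when $\gamma^-+76/d\leq t\leq\gamma^+-76/d$. In the same ranges, with $n$ in place of $d$, the sub-diagonals of large order $n$ are not local extrema. Some ranges below $t=0.595$ are also settled in \cite{Deep} for all $d\geq4$.

Here the problem is solved for every order at least $4$ and every $t$, including the values at which the second order test is inconclusive. The first result confirms the prediction from \cite{Local}.

\begin{thm}\label{thm.1}
For every $d\geq4$, there are numbers $0<\alpha_d^-<\alpha_d^+<\sqrt d/2$ such that, when $H$ is orthogonal to a diagonal of $[0,1]^d$, the volume $V$ has
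\begin{enumerate}
\item[(i)] a strict local maximum if $0\leq t<\alpha_d^-$ or $\alpha_d^+<t<\sqrt d/2$,
\item[(ii)] a strict local minimum if $\alpha_d^-<t<\alpha_d^+$,
\item[(iii)] no local extremum if $t$ is equal to $\alpha_d^-$ or $\alpha_d^+$.
\end{enumerate}
\end{thm}

The second result replaces the range of length $\sqrt d/\log d$ from \cite{Local} with one that starts at the best possible absolute constant.

\begin{thm}\label{thm.2}
If $d\geq4$ and $\gamma^+\leq t<\sqrt d/2$, or if $d\geq5$ and $0\leq t\leq\gamma^-$, then $V$ has a strict local maximum when $H$ is orthogonal to a diagonal of $[0,1]^d$. Neither $\gamma^+$ nor $\gamma^-$ can be improved.
\end{thm}

The sub-diagonals are described by two more numbers.

\begin{thm}\label{thm.3}
For every $n\geq4$, there are numbers $\beta_n^\pm$ with $\alpha_n^-\leq\beta_n^-<\alpha_n^+\leq\beta_n^+<\sqrt n/2$ such that, when $d>n$ and $H$ is orthogonal to an order $n$ sub-diagonal of $[0,1]^d$, the volume $V$ has
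\begin{enumerate}
\item[(i)] a strict local minimum if $\alpha_n^-<t<\beta_n^-$,
\item[(ii)] a strict local maximum if $\alpha_n^+<t<\beta_n^+$,
\item[(iii)] no local extremum for any other $t$ in $[0,\sqrt n/2[$.
\end{enumerate}
If $n=5$, both intervals are empty. Otherwise, both are non-empty and the second one contains $\gamma^+$.
\end{thm}

Finally, the four transitions are located up to a second order error.

\begin{thm}\label{thm.4}
As $n$ goes to infinity,
$$
\frac{\alpha_n^\pm}{\gamma^\pm}=1-\frac{10\pm7\sqrt6}{140n}+O\Bigl(\frac1{n^2}\Bigr)
\quad\mbox{and}\quad
\frac{\beta_n^\pm}{\gamma^\pm}=1+\frac{30\mp7\sqrt6}{140n}+O\Bigl(\frac1{n^2}\Bigr).
$$
\end{thm}

In Section \ref{sec.2}, local extremality is expressed through two splines $P_n$ and $Q_n$. Section \ref{sec.3} contains the main observation. These splines are fourth differences, which keeps their zeros at least $1$ apart, and in turn this prevents new zeros from appearing when $n$ increases. Assertions (i) and (ii) of Theorem \ref{thm.1} follow from it without any numerical estimate. The zeros are located for $n\geq12$ in Sections \ref{sec.4} and \ref{sec.5}. The remaining orders are treated in Section \ref{sec.6} by evaluating explicit polynomials.

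\section{Expansions of section volumes}\label{sec.2}

From now on, $4\leq n\leq d$ and $x=t\sqrt n$ belongs to $[0,n/2[$. The volume $V$ is regarded as a function of the unit normal $a$ of $H$. By symmetry, it suffices to study it near the point $a^\circ$ whose first $n$ coordinates are $1/\sqrt n$ and whose other coordinates vanish. Since $V(a)$ is the density at $t$ of $\sum a_iU_i$, where the $U_i$ are independent and uniform on $[-1/2,1/2]$, Fourier inversion gives the classical formula \cite{Polya,Ball}
\begin{equation}\label{eq.V}
V(a)=\frac{\sqrt n}{\pi}\int_{-\infty}^{+\infty}\prod_{i=1}^ds(\sqrt na_iu)\cos(2xu)\,du,\qquad s(u)=\frac{\sin u}{u}.
\end{equation}
In particular $V(a^\circ)=\sqrt nM_n(x)$, where
\begin{equation}\label{eq.M}
M_n(x)=\frac1{(n-1)!}\sum_{i=0}^n(-1)^i\binom ni\Bigl(\frac n2-x-i\Bigr)_+^{n-1}
\end{equation}
is the density of $U_1+\cdots+U_n$. Denote $g=us'/s=u\cot u-1$ and
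$$
k=u^2+3g+g^2,\quad m=-u^2-3g,\quad \ell=2m-3k-2gk,\quad \omega=u^4+10u^2g+35m.
$$
Differentiating gives
\begin{equation}\label{eq.ric}
ug'=2g-k\quad\mbox{and}\quad uk'=4k+\ell.
\end{equation}
For a polynomial $\varphi$ in $u^2$ and $g$, of degree at most $3$ in $g$, write
$$
\langle\varphi\rangle=\frac1\pi\int_{-\infty}^{+\infty}\varphi(u)s(u)^n\cos(2xu)\,du,
$$
understood as a distribution in $x$ if the integral does not converge absolutely. Thus $M_n=\langle1\rangle$. Denote
$$
P_n=\langle k\rangle,\qquad Q_n=\langle m\rangle,\qquad T_n=\langle\ell\rangle,\qquad J_n=\langle\omega\rangle.
$$

\begin{lem}\label{lem.id}
The following identities hold:
\begin{align}
Q_n&=\tfrac14M_n''+\tfrac3n(xM_n)',\label{eq.Q}\\
n(n-1)P_n+n^2Q_n&=x^2M_n''+5xM_n'+3M_n,\label{eq.P}\\
(n-2)T_n&=2(xP_n'+nQ_n)+(10-3n)P_n,\label{eq.T}\\
J_n&=\tfrac1{16}M_n''''+\tfrac5{2n}(xM_n)'''+35Q_n.\label{eq.J}
\end{align}
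\end{lem}
\begin{proof}
One has $\langle u^2\varphi\rangle=-\langle\varphi\rangle''/4$ and, integrating by parts,
$$
\langle u\varphi'+ng\varphi\rangle=-(x\langle\varphi\rangle)'.
$$
Taking $\varphi=1$ yields $n\langle g\rangle=-(xM_n)'$, whence (\ref{eq.Q}) and (\ref{eq.J}). Taking $\varphi=g$ and using (\ref{eq.ric}) with $g^2=k+m$ yields (\ref{eq.P}). Taking $\varphi=k$ and using (\ref{eq.ric}) with $2gk=2m-3k-\ell$ yields (\ref{eq.T}).
\end{proof}

In particular, $P_n$ and $Q_n$ are even, continuous, and piecewise polynomial. The first two assertions below are the second order test of \cite{Local,Corr}, which is derived again for completeness. The other two handle the degenerate cases.

\begin{thm}\label{thm.crit}
The following holds at $a^\circ$, all functions being evaluated at $x$.
\begin{enumerate}
\item[(i)] Let $n=d$. Then $V$ has a strict local maximum if $P_n>0$ and a strict local minimum if $P_n<0$.
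\item[(ii)] Let $n<d$. Then $V$ has a strict local maximum if $P_n>0>Q_n$, a strict local minimum if $P_n<0<Q_n$, and no local extremum if $P_nQ_n>0$.
\item[(iii)] Let $n\geq5$, or $n=4$ and $x\notin\mathbb Z$. If $P_n=0$ and $xP_n'+nQ_n\neq0$, then $V$ has no local extremum.
\item[(iv)] Let $n\geq6$, or $n=4$ and $x\notin\mathbb Z$. If $n<d$, $Q_n=0$, and $n|J_n|<15(n-1)|P_n|$, then $V$ has no local extremum.
\end{enumerate}
\end{thm}
\begin{proof}
Every derivative of $s$ is bounded and is $O(1/|u|)$. Near $a^\circ$, the derivatives of order $j$ in $a$ of the integrand in (\ref{eq.V}) are therefore $O(|u|^{j-n})$, and one can differentiate $n-2$ times under the integral.

Denote $\varepsilon_i=na_i^2-1$ for $i\leq n$ and $b_j=\sqrt na_j$ for $j>n$. On the sphere, $\sum\varepsilon_i=-\sum b_j^2$. By (\ref{eq.ric}), when $s(u)\neq0$,
$$
\log\frac{s(u\sqrt{1+\varepsilon})}{s(u)}=\frac g2\varepsilon-\frac k8\varepsilon^2-\frac\ell{48}\varepsilon^3+O(\varepsilon^4).
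$$
Moreover, $\log s(bu)=-b^2u^2/6+O(b^4)$. As $-g/2-u^2/6=m/6$, it follows that
\begin{equation}\label{eq.two}
\frac{V(a)-V(a^\circ)}{\sqrt n}=-\frac{P_n}8\sum_{i\leq n}\varepsilon_i^2+\frac{Q_n}6\sum_{j>n}b_j^2+o(\|a-a^\circ\|^2).
\end{equation}
This proves (i) and (ii).

When all the $b_j$ vanish and $n\geq5$, the next term in this expansion is $-T_n\sum\varepsilon_i^3/48$. The same holds when $n=4$ and $x\notin\mathbb Z$. Indeed, $H$ then contains no vertex of the hypercube, so $V$ is smooth in $(a,t)$ nearby, and its derivatives in $a$ coincide with those obtained from (\ref{eq.V}) in the sense of distributions. Under the hypotheses of (iii), $T_n\neq0$ by (\ref{eq.T}). Hence $V(a)-V(a^\circ)$ changes sign along $\varepsilon=(2\eta,-\eta,-\eta,0,\ldots,0)$.

For (iv), take $\varepsilon_i=-\eta/n$ for all $i\leq n$, $b_{n+1}=\sqrt\eta$, and all other $b_j$ zero. With $\lambda=\sqrt{1-\eta/n}$,
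\begin{equation}\label{eq.curve}
\frac{V(a)}{\sqrt n}=\frac1\lambda\,\E\,M_n\Bigl(\frac{x-\sqrt\eta\,U_{n+1}}\lambda\Bigr).
\end{equation}
Here $M_n$ is of class $C^4$ near $x$, while $\E U_{n+1}^2=1/12$ and $\E U_{n+1}^4=1/80$. By Taylor's formula, (\ref{eq.curve}) is equal to
$$
M_n+\frac{Q_n}6\eta+\Bigl(\frac{x^2M_n''+5xM_n'+3M_n}{8n^2}+\frac{(xM_n)'''}{48n}+\frac{M_n''''}{1920}\Bigr)\eta^2+o(\eta^2).
$$
When $Q_n=0$, the coefficient of $\eta^2$ is $(n-1)P_n/(8n)+J_n/120$ by Lemma \ref{lem.id}. Under the hypotheses of (iv), $V(a)-V(a^\circ)$ thus has the sign of $P_n$ along this curve. By (\ref{eq.two}), it has the opposite sign near $a^\circ$ when all the $b_j$ vanish.
\end{proof}

\section{Counting sign changes}\label{sec.3}

Let $M_1$ be the indicator function of $[-1/2,1/2]$. With the normalization $\hat f(u)=\int f(x)e^{2ixu}dx$, its Fourier transform is $s$. Hence
\begin{equation}\label{eq.conv}
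P_{n+1}=P_n*M_1\quad\mbox{and}\quad Q_{n+1}=Q_n*M_1.
\end{equation}
Convolution with $M_1$ can create sign changes in general, but it will not do so here. Call a continuous function $f$ \emph{alternating} if there are points $x_0<\cdots<x_5$ with $x_5-x_0>1$ such that $f$ vanishes outside of $[x_0,x_5]$ and $(-1)^if$ is positive on $]x_i,x_{i+1}[$ for $0\leq i\leq4$. Denote $\Delta f(x)=f(x+1/2)-f(x-1/2)$. The next proof applies, on each translate of $\mathbb Z$, the classical principle that orthogonality to polynomials forces sign changes.

\begin{lem}\label{lem.alt}
If $f$ is alternating and $f=\Delta^4W$ for a compactly supported continuous function $W$, then $f*M_1$ has the same two properties.
\end{lem}
\begin{proof}
Summation by parts shows that, for every translate $\Lambda$ of $\mathbb Z$ and every polynomial $q$ of degree at most $3$,
\begin{equation}\label{eq.orth}
\sum_{z\in\Lambda}f(z)q(z)=0.
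\end{equation}
Suppose that $x_{i+1}-x_i<1$ for some $i$. Then $\Lambda$ can be chosen to avoid $[x_i,x_{i+1}]$ and all six points $x_j$. The function $f$ does not vanish identically on $\Lambda$ because $x_5-x_0>1$, and it changes sign at most three times along $\Lambda$. Some polynomial $q$ of degree at most $3$ therefore has the sign of $f$ at each point of $\Lambda$ where $f$ is non-zero. This contradicts (\ref{eq.orth}). Hence $x_{i+1}-x_i\geq1$ for all $i$.

Let $G=f*M_1$, so that $G'=\Delta f$. On $[x_i+1/2,x_{i+1}-1/2]$, the function $(-1)^iG$ is positive. If $|z-x_i|<1/2$ with $0\leq i\leq5$, then $(-1)^if(z+1/2)$ and $-(-1)^if(z-1/2)$ are non-negative and not both zero, so $(-1)^iG'(z)>0$. As $G$ vanishes outside of $[x_0-1/2,x_5+1/2]$, it is alternating. Finally, $G=\Delta^4(W*M_1)$.
\end{proof}

\begin{thm}\label{thm.alt}
The functions $P_n$ for $n\geq4$ and $Q_n$ for $n\geq5$ are alternating, with support $[-n/2,n/2]$.
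\end{thm}
\begin{proof}
Consider
$$
W_P(x)=\frac{(1-|x|)_+^4(1+4|x|)}{240}\quad\mbox{and}\quad W_Q(x)=\frac18\Bigl(\frac14-x^2\Bigr)_+^2.
$$
In the sense of distributions,
$$
W_P''''=\delta_0+\bigl(2|x|-\tfrac32\bigr)\mathbf 1_{[-1,1]},\qquad
W_Q''''=3M_1-\tfrac32(\delta_{1/2}+\delta_{-1/2})+\tfrac14M_1''.
$$
The Fourier transforms of these are $1+s\cos u-2s^2=ks^2$ and $3s-3\cos u-u^2s=ms$. Since $\Delta f=f'*M_1$, it follows that $P_6=\Delta^4W_P$ and $Q_5=\Delta^4W_Q$.

Hence $Q_5$ consists of five adjacent translates of $W_Q$ with coefficients $1$, $-4$, $6$, $-4$, $1$, and it is alternating. Between two consecutive integers, $P_6$ involves at most two translates of $W_P$, with coefficients of opposite signs. As $W_P$ is even and strictly decreasing on $[0,1]$, the function $P_6$ is strictly monotone on each unit interval with integer ends in $[-3,3]$. Its values at $-3,\ldots,3$ are proportional to $0$, $1$, $-4$, $6$, $-4$, $1$, $0$, so it is alternating as well. Lemma \ref{lem.alt} and (\ref{eq.conv}) now prove the theorem, except for $P_4$ and $P_5$.

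By (\ref{eq.M}) and Lemma \ref{lem.id},
\begin{equation}\label{eq.P4}
12P_4=\begin{cases}2-12x+21x^2-12x^3&\mbox{on }[0,1],\\(2-x)^2(4x-5)&\mbox{on }[1,2],\end{cases}
\end{equation}
and
\begin{equation}\label{eq.P5}
192P_5=\begin{cases}6(1-16x^4)&\mbox{on }[0,1/2],\\4(4x^2-10x+7)(2x-1)(2x-3)&\mbox{on }[1/2,3/2],\\(5-2x)^3(2x-3)&\mbox{on }[3/2,5/2].\end{cases}
\end{equation}
The first cubic in (\ref{eq.P4}) is negative at its critical points $1/2$ and $2/3$. It therefore has a single real root, which lies in $]0,1/2[$. Both functions are alternating.
\end{proof}

From now on, $\alpha_n^-\sqrt n<\alpha_n^+\sqrt n$ denote the two zeros of $P_n$ in $]0,n/2[$. For $n\geq5$, those of $Q_n$ are denoted by $\beta_n^-\sqrt n<\beta_n^+\sqrt n$. Assertions (i) and (ii) of Theorem \ref{thm.1} follow from Theorems \ref{thm.crit} and \ref{thm.alt}. The other results require the next statement, which is proven in Section \ref{sec.5} when $n\geq12$ and in Section \ref{sec.6} otherwise.

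\begin{prop}\label{prop.main}
If $n\geq6$, then
\begin{enumerate}
\item[(i)] $\gamma^-<\alpha_n^-<\beta_n^-<\alpha_n^+<\gamma^+<\beta_n^+$,
\item[(ii)] $xP_n'+nQ_n\neq0$ at $x=\alpha_n^\pm\sqrt n$, and
\item[(iii)] $n|J_n|<15(n-1)|P_n|$ at $x=\beta_n^\pm\sqrt n$.
\end{enumerate}
\end{prop}

\section{Gaussian estimates}\label{sec.4}

In this section and the next, $n\geq12$ and $y=x\sqrt{12/n}=t\sqrt{12}$. The numbers $y_\pm=\gamma^\pm\sqrt{12}$ satisfy $y_\pm^2=3\pm\sqrt6$ and are the positive roots of $y^4-6y^2+3$. Denote
$$
h_0=e^{-y^2/2},\qquad h_3=(y^3-3y)h_0,\qquad h_6=(y^6-15y^4+45y^2-15)h_0.
$$
For a standard Gaussian variable $\xi$, the expectations of $\cos(y\xi)$, $\xi^3\sin(y\xi)$, and $\xi^6\cos(y\xi)$ are $h_0$, $-h_3$, and $-h_6$. Two more functions will be needed:
$$
R_n(x)=\int_0^xQ_n=\frac14M_n'+\frac3nxM_n\quad\mbox{and}\quad S_n=3P_n-2Q_n.
$$
Each function $f_n$ in the table below is equal to $\frac1\pi\int\varphi s^n\cos(2xu)\,du$, with a sine instead of the cosine in the case of $R_n$. Write $\varphi=cu^\nu\rho$ with $\rho(0)=1$. The last four columns are used in the proof of Lemma \ref{lem.est}.
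$$
\begin{array}{c|ccc|cccc}
f_n&\varphi&\nu&c&p&\tau&q&B\\\hline
M_n&1&0&1&0&0&0&1\\
R_n&m/(2u)&3&1/30&1&2/21&2&0.29\\
S_n&3k-2m&6&4/315&2&1/10&2&7\\
T_n&\ell&6&16/945&3&1/10&3&4.3\\
J_n&\omega&8&1/945&&&4&7
\end{array}
$$
Define the rescaled function $\tilde f$ by
\begin{equation}\label{eq.norm}
f_n(x)=c\sqrt{\frac6{\pi n}}\Bigl(\frac3n\Bigr)^{\nu/2}\tilde f(y).
\end{equation}
Finally, let $C_p=e^p(1-p/n)^{n-p}$. Since $\log C_p=\sum_{i\geq2}p^i/(i(i-1)n^{i-1})$, one has
\begin{equation}\label{eq.C}
\frac{p^2}{2n}\leq\log C_p\leq\frac{p^2}{2n}+\frac{p^3}{5n^2}
\end{equation}
for $0\leq p\leq3$, and $n(C_p-1)$ is non-increasing in $n$. The values at $n=12$ give $C_1\leq1.044$, $C_2\leq1.1934$, and $n(C_2-1)\leq2.33$.

\begin{lem}\label{lem.est}
For every $y$, one has $|\tilde J|\leq188$ and
$$
|\tilde M-h_0|\leq0.015,\quad\Bigl|\frac{\tilde R}{C_1}+h_3\Bigr|\leq0.105,\quad
\Bigl|\frac{\tilde S}{C_2}+h_6\Bigr|\leq2.14,\quad\Bigl|\frac{\tilde T}{C_3}+h_6\Bigr|\leq2.79.
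$$
Moreover, these four differences are $O(1/n)$, uniformly in $y$.
\end{lem}
\begin{proof}
Substitute $u=\xi\sqrt{3/n}$. Let $F=\rho s^ne^{\xi^2/2}$ when $|u|<\pi$ and $F=0$ otherwise. Then
\begin{equation}\label{eq.F}
\tilde f(y)=\E\bigl[\xi^\nu F\cos(y\xi)\bigr]+\theta,
\end{equation}
again with a sine for $R_n$, where $\theta$ is the contribution of $|u|\geq\pi$.

First consider $\theta$. When $u\geq\pi$, one has $|s|\leq0.22$ and $|gs|=|\cos u-s|\leq1.22$. It follows that $0\leq ks^2=1+s\cos u-2s^2\leq9/8$ and $|ms^2|=|\sin^2u+3gs^2|\leq1.81$. Therefore $|\varphi s^q|\leq B$ in each row of the table. In addition,
$$
\int_\pi^{+\infty}s^2du=\frac1{2\pi}-\int_\pi^{+\infty}\frac{\sin2u}{2u^3}du\leq\frac1{2\pi}.
$$
As a consequence,
$$
|\theta|\leq\sqrt{\frac2\pi}\Bigl(\frac n3\Bigr)^{(\nu+1)/2}\frac{B}{2\pi c}\,0.22^{\,n-q-2}.
$$
This bound decreases exponentially with $n$. At $n=12$, it is less than $10^{-6}$, $10^{-4}$, $0.05$, $0.103$, and $49$ in the five rows.

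Now let $|u|<\pi$ and $w=u^2/\pi^2$. Recall that $g=-\sum_{i\geq1}c_iu^{2i}$ with $c_i=2\zeta(2i)/\pi^{2i}$. By log-convexity of $\zeta$, the ratios $c_{i+1}/c_i$ increase to $1/\pi^2$. Here $c_3/c_2=2/21$ and $c_4/c_3=1/10$. For $i\geq2$, the coefficients of $u^{2i}$ in $m$, $3k-2m$, and $\ell$ are $3c_i$, $6(i-2)c_i$, and $4(i-1)(i-2)c_i$ by (\ref{eq.ric}). Comparing coefficients shows that, in the first four rows,
\begin{equation}\label{eq.rho}
(1-\tau u^2)^{-p}\leq\rho\leq(1-w)^{-p}.
\end{equation}
In the last row, $\omega=\sum_{i\geq4}(105c_i-10c_{i-1})u^{2i}$ has coefficients between $5c_i$ and $6.31c_i$, so that $0\leq\rho\leq1.262/(1-w)$.

Write $F=\rho e^{-nL}$ with
$$
L=-\log s-\frac{u^2}6=\sum_{i\geq2}\frac{\zeta(2i)}iw^i.
$$
As $\zeta(2i)\geq1$, one has $e^{-L}\leq e^w(1-w)$. The maximum of $e^{nw}(1-w)^{n-p}$ on $[0,1]$ is $C_p$. Hence $0\leq F\leq C_p$ in the first four rows and $0\leq F\leq1.262C_1$ in the last. Since $\E\xi^8=105$, the bound on $\tilde J$ follows.

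The function $(L-u^4/180)/u^6$ increases with $u^2$ and is less than $1/1480$ at $u^2=6$. Together with (\ref{eq.rho}), this shows that, when $u^2\leq6$,
\begin{equation}\label{eq.psi}
\log F\geq\psi,\quad\mbox{where }\ \psi=p\Bigl(\tau u^2+\frac{\tau^2u^4}2\Bigr)-n\Bigl(\frac{u^4}{180}+\frac{u^6}{1480}\Bigr).
\end{equation}
When $u^2\geq6$, one has $\psi\leq-1$ because $p\leq3$, $\tau\leq1/10$, and $n\geq12$. Thus
$$
0\leq1-F/C_p\leq\log C_p-\psi
$$
for all $u$. By (\ref{eq.C}) and the relation $\E|\xi|^{j+2}=(j+1)\E|\xi|^j$, the expectation of $|\xi|^\nu(1-F/C_p)$ is at most $\delta\,\E|\xi|^\nu$, where $\delta$ is equal to
\begin{equation}\label{eq.delta}
\frac{0.15}n+\frac{0.28}{n^2},\qquad\frac{0.558}n+\frac{2.724}{n^2},\qquad\frac{0.95}n+\frac{8.58}{n^2},\qquad\frac{1.35}n+\frac{9.54}{n^2}
\end{equation}
in the first four rows. By (\ref{eq.F}), each difference in the statement is at most $\delta\,\E|\xi|^\nu+|\theta|$. It remains to use $\E|\xi|^3<1.596$ and $\E\xi^6=15$.
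\end{proof}

More precise bounds are needed at one point.

\begin{lem}\label{lem.fine}
At $y=y_-$, one has $\tilde R\geq1.328$ and $\tilde S\geq-5.11$.
\end{lem}
\begin{proof}
At this point, $-h_3\geq1.38$ and $0<h_6\leq4.097$. By (\ref{eq.C}) and (\ref{eq.delta}),
$$
\tilde R\geq\Bigl(1+\frac1{2n}\Bigr)\Bigl(1.38-\frac{0.891}n-\frac{4.35}{n^2}\Bigr)-10^{-4}.
$$
The right-hand side increases with $n$ and exceeds $1.328$ at $n=12$.

For $S_n$, it follows from (\ref{eq.F}) that
$$
-\tilde S\leq C_2h_6+\E\bigl[\xi^6(C_2-F)\cos(y_-\xi)\bigr]+0.05.
$$
The event $\xi^2>40$ contributes at most $C_2\,\E[\xi^6e^{2(\xi^2-40)/5}]<0.001$ to the expectation. If $4.5\leq\xi^2\leq40$, then $\cos(y_-\xi)\leq0$. If $\xi^2\leq4.5$, then $\cos(y_-\xi)\leq1-\xi^2/4.5$, and (\ref{eq.psi}) gives $F\geq1+0.375\xi^2/n$. As $\xi^2e^{-\xi^2/2}\leq2/e$, this last event contributes at most
$$
\sqrt{\frac2\pi}\,\frac2e\int_0^{\sqrt{4.5}}\xi^4\,\frac{2.33-0.375\xi^2}{12}\Bigl(1-\frac{\xi^2}{4.5}\Bigr)d\xi<0.168.
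$$
Since $C_2h_6<4.89$, the result follows.
\end{proof}

\section{High dimensional hypercubes}\label{sec.5}

In the variable $y$, the zeros of $P_n$ and $Q_n$ are only $O(1/n)$ apart. They can still be separated using Lemma \ref{lem.est} because of an exact identity.

\begin{lem}\label{lem.sign}
Denote
$$
\Phi=n(y^4-6y^2+3)\tilde M+\frac{y(5-y^2)}5\tilde R.
$$
When $0\leq x<n/2$, the signs of $P_n$ and $Q_n$ are respectively those of
$$
\Phi+\frac6{35}\Bigl(1-\frac{y^2}{3n}\Bigr)\tilde S\quad\mbox{and}\quad\Phi-\frac4{35}\Bigl(1-\frac1n\Bigr)\tilde S.
$$
\end{lem}
\begin{proof}
Substituting $M_n''=4Q_n-12(xM_n'+M_n)/n$ and then $M_n'=4R_n-12xM_n/n$ in (\ref{eq.P}) yields
$$
n(n-1)P_n+(n^2-4x^2)Q_n=(y^4-6y^2+3)M_n+4x(5-y^2)R_n.
$$
Call the right-hand side $G$. Since $S_n=3P_n-2Q_n$,
\begin{align*}
(5n^2-2n-12x^2)P_n&=2G+(n^2-4x^2)S_n,\\
(5n^2-2n-12x^2)Q_n&=3G-n(n-1)S_n.
\end{align*}
The factor on the left is positive. With $\kappa=\sqrt{6/(\pi n)}$, (\ref{eq.norm}) gives $G=\kappa\Phi/n$ and $S_n=12\kappa\tilde S/(35n^3)$, which proves the lemma.
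\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.main} when $n\geq12$]
Lemmas \ref{lem.est} and \ref{lem.fine} provide the bounds on $\Phi$ and $\tilde S$ in the following table, where the values of $h_0$, $h_3$, and $h_6$ are rounded. Lemma \ref{lem.sign} then gives the last column.
$$
\begin{array}{c|rrr|ll|l}
y&h_0&h_3&h_6&&&\\\hline
y_-&0.7594&-1.380&4.096&\Phi>0.8767&\tilde S\geq-5.11&P_n>0\\
1&0.6065&-1.213&9.704&\Phi<-12&|\tilde S|<15&P_n<0,\ Q_n<0\\
\sqrt5&0.0821&0.367&-3.283&\Phi<-1.6&|\tilde S|<7&P_n<0\\
y_+&0.0656&0.375&-3.501&0<\Phi<0.11&\tilde S>1.36&P_n>0,\ Q_n<0\\
\sqrt6&0.0498&0.366&-3.435&\Phi>1.2&|\tilde S|<7&Q_n>0
\end{array}
$$
The first row is the tight one. There, $y(5-y^2)/5>0.6602$, whereas $6/35$ times $5.11$ is $0.876$.

By Theorem \ref{thm.alt}, these signs place the two zeros of $P_n$, in the variable $y$, within $]y_-,1[$ and $]\sqrt5,y_+[$. They place those of $Q_n$ within $]0,1[$ and $]y_+,\sqrt6[$.

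The derivative of $h_6$ is $-y(y^6-21y^4+105y^2-105)h_0$. Hence $h_6$ increases on $[0,1]$, and it first decreases and then increases on $[\sqrt5,\sqrt6]$. So $h_6>4$ on $[y_-,1]$ and $h_6<-3.28$ on $[\sqrt5,\sqrt6]$. By Lemma \ref{lem.est}, on both intervals,
\begin{equation}\label{eq.ST}
\tilde T\neq0\quad\mbox{and}\quad|\tilde S|\geq1.14,
\end{equation}
and $\tilde S$ is negative on the first one. In particular, $Q_n=-S_n/2$ is positive at the first zero of $P_n$. Thus $\alpha_n^-<\beta_n^-$, which completes the proof of (i).

All four zeros are now known to lie in the two intervals where (\ref{eq.ST}) holds. Assertion (ii) follows from (\ref{eq.T}). At a zero of $Q_n$, one has $P_n=S_n/3$, so that by (\ref{eq.norm}), assertion (iii) reads $|\tilde J|<20(n-1)|\tilde S|$. This holds because $188<220\cdot1.14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.4}]
Let $y$ correspond to one of the four zeros. Set $\sigma=-6/35$ for a zero of $P_n$ and $\sigma=4/35$ for a zero of $Q_n$. As $y\leq\sqrt6$, Lemmas \ref{lem.est} and \ref{lem.sign} give
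$$
n(y^4-6y^2+3)\bigl(h_0+O(1/n)\bigr)=\frac{y(5-y^2)}5h_3-\sigma h_6+O(1/n).
$$
In view of the intervals found above, $y=y_\pm+O(1/n)$. At $y_\pm$, one has $h_6=-4yh_3$, and the derivative of $y^4-6y^2+3$ is $4h_3/h_0$. Therefore
$$
n(y-y_\pm)=y_\pm\Bigl(\frac{5-y_\pm^2}{20}+\sigma\Bigr)+O(1/n).
$$
Substituting $y_\pm^2=3\pm\sqrt6$ gives the result.
\end{proof}

\section{Low dimensional hypercubes}\label{sec.6}

\begin{proof}[Proof of Proposition \ref{prop.main} when $6\leq n\leq11$]
This is a finite computation with the polynomials given by (\ref{eq.M}) and Lemma \ref{lem.id}, which have rational coefficients and degree at most $10$. In the following table, an entry $v$ means that the quantity lies in $]v,v+0.001[$.
$$
\begin{array}{c|cccccc}
n&\gamma^-\sqrt n&\alpha_n^-\sqrt n&\beta_n^-\sqrt n&\alpha_n^+\sqrt n&\gamma^+\sqrt n&\beta_n^+\sqrt n\\\hline
6&0.524&0.530&0.553&1.602&1.650&1.673\\
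7&0.566&0.567&0.600&1.727&1.782&1.820\\
8&0.605&0.611&0.631&1.862&1.906&1.934\\
9&0.642&0.645&0.668&1.979&2.021&2.047\\
10&0.677&0.681&0.701&2.090&2.131&2.155\\
11&0.710&0.713&0.733&2.196&2.235&2.257
\end{array}
$$
By Theorem \ref{thm.alt}, each enclosure of a zero only requires that $P_n$ or $Q_n$ take opposite signs at $v$ and $v+0.001$. The entries for $\alpha_n^\pm$ agree with the values reported in \cite{Local}. This proves (i).

On the twelve intervals that enclose a zero of $P_n$, the same polynomials give
$$
0.3<-\frac{nQ_n}{xP_n'}<0.5.
$$
On the twelve intervals that enclose a zero of $Q_n$, the ratio of $n|J_n|$ to $15(n-1)|P_n|$ is less than $0.9$ when $n=6$ and less than $0.25$ when $n\geq7$. This proves (ii) and (iii).
\end{proof}

The remaining theorems can now be established.

\begin{proof}[Proof of Theorems \ref{thm.1} and \ref{thm.3}]
Write $n=d$ in the case of Theorem \ref{thm.1}, of which only assertion (iii) is left.

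Assume first that $n\geq6$. By Theorem \ref{thm.alt} and Proposition \ref{prop.main}, $P_n<0<Q_n$ when $\alpha_n^-<t<\beta_n^-$, and $P_n>0>Q_n$ when $\alpha_n^+<t<\beta_n^+$. For every other $t$ in $[0,\sqrt n/2[$, either $P_nQ_n>0$ or $t$ is one of the four transition values. Theorem \ref{thm.crit} applies in each case, thanks to assertions (ii) and (iii) of Proposition \ref{prop.main}.

Now let $n=5$. By (\ref{eq.P5}) and the equality $Q_5=\Delta^4W_Q$, both functions vanish at $x=1/2$ and $x=3/2$. Hence $\alpha_5^\pm=\beta_5^\pm$, and $P_5Q_5>0$ at every other $x$ in $[0,5/2[$. The two zeros of $P_5$ are simple, so $xP_5'+5Q_5$ is non-zero there. Theorem \ref{thm.crit} applies again.

Finally, let $n=4$. By (\ref{eq.Q}),
$$
4Q_4=\begin{cases}3x(1-x)(1-2x)&\mbox{on }[0,1],\\(2-x)(x-1)(2x-3)&\mbox{on }[1,2].\end{cases}
$$
Set $\beta_4^-=1/4$ and $\beta_4^+=3/4$. By (\ref{eq.P4}), $\alpha_4^-<1/4$ and $\alpha_4^+=5/8$, so that $\alpha_4^+<\gamma^+<\beta_4^+$. Assertion (ii) of Theorem \ref{thm.crit} gives the desired conclusion wherever $P_4Q_4\neq0$.

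The function $xP_4'+4Q_4$ is equal to $x(1-2x)(4-3x)/2$ on $[0,1]$ and to $9/64$ at $x=5/4$. Hence it does not vanish at the zeros of $P_4$, and assertion (iii) applies there. Further, $(xM_4)'''$ is $12x-6$ on $]0,1[$ and $6-4x$ on $]1,2[$. So $J_4$ vanishes at $x=1/2$ and $x=3/2$, where assertion (iv) applies.

Only the points $x_0=0$ and $x_0=1$ remain, for $d>4$. Near $x_0$, the function $M_4$ is the sum of a polynomial and $\mu|x-x_0|^3$, where $\mu=1/2$ if $x_0=0$ and $\mu=-1/3$ if $x_0=1$. Since $Q_4(x_0)=0$ and $\E|U_5|^3=1/32$, the quantity (\ref{eq.curve}) is equal to
$$
M_4(x_0)+\frac\mu{32}\eta^{3/2}+o(\eta^{3/2}).
$$
At both points, $\mu$ has the sign of $P_4(x_0)$. By (\ref{eq.two}), $V(a)-V(a^\circ)$ has the opposite sign near $a^\circ$ when all the $b_j$ vanish. Thus there is no local extremum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
When $d\geq6$, Proposition \ref{prop.main} gives $\gamma^-<\alpha_d^-$ and $\alpha_d^+<\gamma^+$. Both inequalities hold for $\alpha_5^-=1/\sqrt{20}$ and $\alpha_5^+=3/\sqrt{20}$, and the second one holds for $\alpha_4^+=5/8$. Strict local maximality follows from Theorem \ref{thm.1}. By Theorems \ref{thm.1} and \ref{thm.4}, for any fixed $t$ in $]\gamma^-,\gamma^+[$, the diagonals are strict local minima when $d$ is large. Hence both constants are optimal.
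\end{proof}

\begin{rem}
Local maximality cannot be replaced by global maximality in Theorem \ref{thm.2}. At $t=\gamma^+$, the volume of the section orthogonal to an order $3$ sub-diagonal is $\frac{3\sqrt3}2(\frac{\sqrt3}2-t)^2=0.0959\ldots$, while that of the diagonal section tends to $\sqrt{6/\pi}\,e^{-6t^2}=0.0906\ldots$ as $d$ goes to infinity.
\end{rem}

\end{document}
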